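\documentclass[prx,aps,onecolumn,notitlepage,nofootinbib,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\>{\rangle}
\def\<{\langle}
\newcommand{\T}{\mathsf{T}}
\newcommand{\plog}{\operatorname{polylog}}

\begin{document}

\title{Quantum error correction for permutation-invariant codes\\ with exponentially fewer collective operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The general decoders known for permutation-invariant (PI) codes on $N$ qubits need at least linearly many operations. We decode all shifted gnu codes, and two related families, to accuracy $\epsilon$ with $\plog(N/\epsilon)$ operations in total, including ancilla gates and classical computation. The code qubits undergo only global rotations, some controlled by an ancilla qubit, and one reset. The decoder corrects any combination of $t$ general errors, $e$ deletions and $i$ insertions with $2t+e+i$ below the designed distance. For an arbitrary PI code we give an exact, measurement-free recovery that uses $8\lceil\log_2N\rceil+16$ controlled rotations and polynomially many gates on $O(\log N)$ ancillas. We prove that this number of controlled rotations is optimal in the worst case, up to a constant factor.
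\end{abstract}

\maketitle

\section{Introduction}

A code for quantum error correction (QEC) is useful only if its recovery map can be carried out with the available controls. Stabilizer codes call for parity checks on chosen sets of qubits. In atomic ensembles and cavity systems, the natural controls instead act on all the qubits at once.

Permutation-invariant (PI) codes \cite{Rus,PR,O14,AAB} are well matched to such systems. Their codewords can be prepared by global rotations and geometric phase gates (GPGs). They correct the loss or insertion of qubits at unknown positions \cite{O21,BO}, and some have transversal gates outside the Clifford hierarchy \cite{OJB}. Recovery is harder than preparation, because a local error takes the state out of the symmetric subspace and no collective unitary brings it back.

Ouyang and Brennen \cite{OB} gave the first general recovery procedure. They measure the total spin of $N-1$ nested subsets of the qubits, apply Knill--Laflamme unitaries that depend on the resulting Young tableau, and return to the symmetric subspace. The last step uses Clebsch--Gordan transforms with probabilistic amplitude rebalancing or, for certain gnu codes with odd $g$, teleportation. Their operation count is linear in $N$. Chandra \emph{et al.}\ \cite{COMB} later compiled any recovery map of Kraus rank $\kappa$ on the symmetric subspace into $O(\kappa N^2)$ GPGs. For Holstein--Primakoff spin codes, Omanakuttan \emph{et al.}\ \cite{HP} convert local errors into collective ones without measurements, within the large-spin approximation that underlies those codes. To our knowledge, no decoder with a sublinear operation count was known for PI codes of growing distance.

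We prove two results, neither of which addresses any proper subset of the code qubits.
\begin{enumerate}
\item Every PI code can be corrected exactly with $O(\log N)$ operations on the code qubits (Theorem~\ref{thm:exact}). This order is optimal in our control model (Theorem~\ref{thm:lower}).
\item For a class of codes that contains all shifted gnu codes, the \emph{total} cost of recovery to accuracy $\epsilon$ is $\plog(N/\epsilon)$ (Theorem~\ref{thm:fast}). This holds even when the distance is $\sqrt N$.
\end{enumerate}

Our method has three stages. Stage 1 moves the spin state of the corrupted qubits into a binary register, without determining the Young tableau. Stage 2 decodes that register. Stage 3 runs Stage 1 backwards on fresh qubits. Stage 2 is fast for gnu codes because of an identity: after a simple syndrome measurement, the logical bit flip acts on \emph{all} remaining error spaces as one polynomial interpolation map. Its matrix has Cauchy form and can be applied in polylogarithmic time. No Gram--Schmidt procedure is needed.

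Several ingredients come from earlier work. The exact form of Stage 1 is generalized phase estimation \cite{Harrow}, discretized by an equispaced quadrature as in Ref.~\cite{DH}. Phase estimation of $\hat J^z$, collective measurements and amplitude amplification have been used to prepare individual Dicke states \cite{WT,PSC,Yu,Nagib}. Efficient Fourier transforms over $SU(2)$ have recently appeared \cite{QFT1,QFT2}, along with a qubit Schur transform of nearly linear size \cite{QFT1}. They suggest another route to the fast form of Stage 1; our proof is direct and does not use them. The two-mode description of PI codes is developed in Ref.~\cite{AAlB}, and conditions for correcting mixed insertions and deletions are given in Ref.~\cite{BO}. Orthogonal Cauchy-like matrices are known in numerical linear algebra \cite{GE,Fasino}.

\section{PI codes}

\subsection{Codes and errors}

A PI code is a subspace, of dimension at least two, of the span of the Dicke states $|D^N_w\>$, $0\le w\le N$. Let $\Pi$ be its projector. It has distance at least $d$ if $\Pi O\Pi\propto\Pi$ for every operator $O$ on fewer than $d$ qubits. In particular $d\le N$.

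An \emph{error of size at most $D$} is a linear combination of maps of the following form: apply a bra $\<y|$ to $e$ of the qubits, append $i$ qubits in a state $|x\>$, and permute the qubits. Here $x,y$ are bit strings and $e+i\le D$. A channel has size at most $D$ if all its Kraus operators do. A one-qubit operator is a combination of terms $|x\>\<y|$. Hence $t$ general errors, $e$ deletions and $i$ insertions, in any order, have size at most $2t+e+i$. We correct all errors of size at most $d-1$, so the decoder receives fewer than $2N$ qubits. It need not know how many.

Given integers $0\le w_0<\dots<w_n\le N$ with $n\ge1$, put $\omega(w)=\prod_k(w-w_k)$ and define the \emph{alternating code}
\begin{equation}
|\lambda_L\>\propto\sum_{k\equiv\lambda\ (\mathrm{mod}\ 2)}|\omega'(w_k)|^{-1/2}\,|D^N_{w_k}\>,\qquad\lambda=0,1.
\label{eq:alt}
\end{equation}
The two sums have equal norm, since $\sum_k1/\omega'(w_k)=0$ and the signs of $\omega'(w_k)$ alternate. The \emph{designed distance} is $d=\min\{n,\min_k(w_{k+1}-w_k)\}$. A \emph{run of step $h$} is a stretch of consecutive entries within which $w_{k+2}-w_k=h$. We call the code \emph{regular} if its list of weights splits into at most two runs with a common step.

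Equation~\eqref{eq:alt} is a convenient way to write three known families, all of them regular.
\begin{enumerate}
\item The weights $w_k=gk+s$ give $1/|\omega'(w_k)|\propto\binom nk$. These are the shifted gnu codes \cite{O14,O21}, with $d=\min\{g,n\}$.
\item The weights $w_{2k}=2bk$ and $w_{2k+1}=2bk+g$, with $n=2m+1$ and $N=w_n$, give the $(b,g,m)$ codes \cite{OJB}.
\item The weights $gk$ and $N-gk$ for $0\le k\le m$ give $1/|\omega'(gk)|\propto\binom mk/\binom{N/g-k}{m+1}$. These are the codes $\mathcal Q_{g,m,\delta,+}$ of Ref.~\cite{AAB}.
\end{enumerate}

\subsection{Elementary operations}
\label{sec:model}

We call the code qubits the \emph{data}, and write $\hat J^x,\hat J^y,\hat J^z$ for their collective spin. The elementary operations are:
\begin{enumerate}
\item a global rotation of the data;
\item a \emph{controlled rotation} $\exp(-\mathrm i\theta\,|1\>\<1|\otimes\hat J^z)$, whose control is one ancilla qubit;
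\item a one- or two-qubit gate, or a one-qubit measurement, on the ancillas;
\item a \emph{reset}, which replaces the data by $|0\>^{\otimes N}$.
\end{enumerate}
Section~\ref{sec:gpg} builds a controlled rotation from two of the GPGs used in Ref.~\cite{OB}.

Put $\ell=\lceil\log_2N\rceil+2$ and $L=2^\ell\ge4N$. To \emph{copy} $\hat J^z$ means to add $2\hat J^z$ modulo $L$ to an $\ell$-qubit register. Distinct eigenvalues give distinct residues. In the Fourier basis of the register this addition is $\sum_k|k\>\<k|\otimes e^{4\pi\mathrm ik\hat J^z/L}$, so it takes $\ell$ controlled rotations and $O(\ell^2)$ ancilla gates. Conjugating by a global rotation lets us copy $\hat J^x$ or $\hat J^y$.

\section{Correcting errors on any PI code}

We use the Schur basis $|j,m,\T\>$ of the data. Here $j$ is the total spin, $m$ is the eigenvalue of $\hat J^z$, and $\T$ is a standard Young tableau, which also records the number of qubits. Collective operators act on the spin-$j$ space $\mathcal V_j=\mathrm{span}\{|j,m\>\}$ and leave $j$ and $\T$ alone. The symmetric subspace is $\mathcal V_{N/2}$. We first show that $\T$ may be discarded, and then how to separate $(j,m)$ from it.

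\subsection{Ladder lemma}

Identify $|j,m\>$ with the state of two oscillators $\hat a_0,\hat a_1$ that hold $j+m$ and $j-m$ quanta. Thus $|D^N_w\>$ has $w$ quanta in mode 1. For an error $E$, define $E_{j,\T}:\mathcal V_{N/2}\to\mathcal V_j$ by $E_{j,\T}=\sum_m|j,m\>\<j,m,\T|E$. The next lemma takes the place of the symmetrizing lemma of Ref.~\cite{OB}.

\begin{lemma}[Ladder lemma]
\label{lem:ladder}
If $E$ has size at most $D$, then each $E_{j,\T}$ is the restriction of a polynomial of degree at most $D$ in $\hat a_0,\hat a_1,\hat a_0^\dagger,\hat a_1^\dagger$. If a PI code has distance $d$ and $E,F$ have size at most $d-1$, then $\Pi E_{j,\T}^\dagger F_{j,\T'}\Pi\propto\Pi$.
\end{lemma}

\begin{proof}
On a symmetric state, a one-qubit bra $\<y|$ acts as a multiple of $\hat a_y$, wherever it is applied. The $e$ bras therefore give a monomial of degree $e$.

The permutation followed by $\sum_m|j,m\>\<j,m,\T|$ is an $SU(2)$ intertwiner from $\mathcal V_{(N-e)/2}\otimes(\mathbb C^2)^{\otimes i}$ to $\mathcal V_j$. By the Clebsch--Gordan rule and Schur's lemma, it is a linear combination of compositions of $i$ couplings $\mathcal V_{j'}\otimes\mathbb C^2\to\mathcal V_{j'\pm1/2}$. Up to scalars these couplings send $v\otimes|x\>$ to $\hat a_x^\dagger v$ and to $(-1)^x\hat a_{1-x}v$. Each appended qubit thus adds one to the degree.

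For the second claim, put $E_{j,\T}^\dagger F_{j,\T'}$ in normal order. It conserves the number of quanta and has degree at most $2(d-1)$. So each term has $r$ creation and $r$ annihilation operators, for some $r\le d-1$. Such a term is proportional to the compression to $\mathcal V_{N/2}$ of an $r$-qubit operator $|x\>\<y|$, and the definition of distance applies.
\end{proof}

\subsection{Extracting the spin state}

\begin{lemma}[Exact extraction]
\label{lem:exact}
There is a circuit $V$ with $3\ell$ controlled rotations and $\mathrm{poly}(N)$ gates on $3\ell$ ancillas such that, on any data of fewer than $2N$ qubits,
\begin{equation}
V|j,m,\T\>|0\>=|\Phi_{j,\T}\>|2j\>|2m\>,\qquad
|\Phi_{j,\T}\>=\frac1{\sqrt{2j+1}}\sum_{m'}|j,m',\T\>|2m'\>.
\label{eq:V}
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta_k=\pi(k+\frac12)/L$ for $0\le k<L$. Fej\'er's quadrature rule \cite{Fejer} provides weights $q_k>0$ with $\sum_kq_kf(\cos\theta_k)=\frac12\int_{-1}^1f$ for all polynomials $f$ of degree less than $L$.

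Copy $\hat J^z$ into a first register. Prepare $\sum_k\sqrt{q_k}|k\>$ in a second register and apply $e^{-\mathrm i\theta_k\hat J^y}$ to the data. As $\theta_k$ is affine in $k$, this takes one controlled rotation per bit of $k$. Then copy $\hat J^z$ into a third register. The state is now
\begin{equation}
\frac1{\sqrt{2j+1}}\sum_{m'}|j,m',\T\>|2m\>|f^j_{m'm}\>|2m'\>,\qquad
|f^j_{m'm}\>=\sum_k\sqrt{(2j+1)q_k}\;\mathsf d^j_{m'm}(\theta_k)|k\>,
\end{equation}
where $\mathsf d^j$ is the real Wigner matrix. Recall \cite{Edmonds} that $\mathsf d^j_{m'm}(\theta)$ equals $\sin^{|m-m'|}(\theta/2)\cos^{|m+m'|}(\theta/2)$ times a polynomial in $\cos\theta$ of degree $j-\max(|m|,|m'|)$, and that
\[
\frac12\int_0^\pi\mathsf d^j_{m'm}\,\mathsf d^{j'}_{m'm}\sin\theta\,d\theta=\frac{\delta_{jj'}}{2j+1}.
\]
The product $\mathsf d^j_{m'm}\mathsf d^{j'}_{m'm}$ is a polynomial in $\cos\theta$ of degree $j+j'<L$, so the quadrature is exact. For fixed $m,m'$, the vectors $|f^j_{m'm}\>$ are therefore orthonormal. A unitary on the ancillas, controlled by $m$ and $m'$, sends $|f^j_{m'm}\>$ to $|2j\>$. Reordering the registers gives \eqref{eq:V}.
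\end{proof}

\subsection{Recovery}

\begin{theorem}
\label{thm:exact}
Every $N$-qubit PI code of distance $d$ has a recovery circuit that exactly corrects all channels of size at most $d-1$. It uses $8\lceil\log_2N\rceil+16$ controlled rotations, $O(1)$ global rotations, one reset, and $\mathrm{poly}(N)$ gates on $O(\log N)$ ancillas. It makes no measurements, and the operations on the data depend only on $N$.
\end{theorem}

\begin{proof}
The circuit has three steps.
\begin{enumerate}
\item Apply $V$, reset the data, and set aside the register holding $2m'$. The states $|\Phi_{j,\T}\>$ are orthonormal. So the map from the code to the other two registers has Kraus operators $|2j\>\otimes E_{j,\T}$, where $E$ runs over the Kraus operators of the noise.
\item By Lemma~\ref{lem:ladder}, the operators of this form, for all $E$ of size at most $d-1$, jointly satisfy the Knill--Laflamme conditions \cite{KL}. Apply a unitary dilation of their recovery map to the two registers. If the encoded state was $\sum_m\psi_m|N/2,m\>$, one register now holds $\sum_m\psi_m|2m\>$.
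\item Apply $V$ to the reset data and fresh ancillas. This gives $|\Phi_{N/2,\T_0}\>|N\>|N\>$, where $\T_0$ is the one-row tableau. Swap the last register with the output of step 2 and apply $V^\dagger$. By \eqref{eq:V}, the data end in $\sum_m\psi_m|N/2,m,\T_0\>$.
\end{enumerate}
The first copy in step 3 writes a known value and needs no controlled rotation. The count is $3\ell+2\ell+3\ell=8\ell$.
\end{proof}

Any channel can be used in step 2. The same operations on the data therefore also implement the noise-adapted recovery maps of Ref.~\cite{COMB}.

\subsection{A lower bound}

\begin{theorem}
\label{thm:lower}
Let a PI code have distance $d\ge3$. Suppose that a protocol built from the operations of Sec.~\ref{sec:model} exactly corrects all one-qubit errors and never uses more than $q$ controlled rotations. Then $q\ge\log_2(d+1)$, even if the protocol is adaptive and its ancilla operations are unrestricted.
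\end{theorem}

\begin{proof}
Fix a codeword $\psi$. Some Pauli operator $E$ on the first qubit takes $\psi$ out of the symmetric subspace. Otherwise, by linearity, $|0\>\otimes\varphi$ and $|1\>\otimes\varphi$ would both be symmetric for some $\varphi\ne0$, which is impossible. All operations except the reset commute with the symmetric projector. So on input $E\psi$ a reset occurs with positive probability.

Measure all ancillas and discarded systems at the end. Choose a complete record of positive probability that contains a reset, and let $K$ be its Kraus operator. Exact correction gives $KE\Pi=c\,\Pi$ with $c\neq0$, so the range of $K$ contains the code.

A controlled rotation is a sum of two terms, each an ancilla operator tensored with a global rotation. Expand those that follow the last reset. This shows that the range of $K$ lies in the span of states $\phi_1^{\otimes N},\dots,\phi_r^{\otimes N}$, where $r\le2^q$ and the $\phi_k$ are pairwise nonparallel unit vectors.

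Suppose that $r\le d$. The vectors $\phi_k^{\otimes(d-1)}$ are then linearly independent, by the Vandermonde determinant. Choose $\chi_k$ with $\<\chi_k|\phi_l^{\otimes(d-1)}\>=\delta_{kl}$. For a codeword $\xi=\sum_kc_k(\xi)\phi_k^{\otimes N}$ we have
\[
\<\xi|\,(|\chi_k\>\<\chi_k|\otimes I)\,|\xi\>=|c_k(\xi)|^2 .
\]
The operator acts on $d-1$ qubits, so this value is the same for all unit codewords. The linear functional $c_k$ vanishes on some unit codeword, because the code has dimension at least two. Hence every $c_k$ vanishes on the whole code, a contradiction. Thus $2^q\ge r\ge d+1$.
\end{proof}

The gnu codes with $N=d^2$ therefore need more than $\frac12\log_2N$ controlled rotations.

\section{Faster correction for alternating codes}

Theorem~\ref{thm:exact} still has polynomially many ancilla gates, both in the extraction and in the decoding. We remove the first cost for all codes, and the second for regular alternating codes. In this section \emph{fast} means using $\plog(N/\epsilon)$ elementary operations and classical steps for accuracy $\epsilon$.

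A circuit has \emph{block} $A$ if it acts as $A$ when its work qubits start in $|0\>$ and are projected onto $|0\>$ at the end. We use the following standard tools.
\begin{enumerate}
\item[(a)] Let a circuit have block $A=\sum_ks_k|u_k\>\<v_k|$, in singular value form. With $O(\eta^{-1}\log(1/\epsilon))$ calls to it and its inverse, one can implement $v_k\mapsto u_k$ on the span of the $v_k$ with $s_k\ge\eta$, to error $\epsilon$ and with the work qubits restored \cite[Thm.~26]{GSLW}.
\item[(b)] If $0\le A\le I$ has no eigenvalue in $(1/6,1/4)$, then $O(\log(1/\epsilon))$ calls give a block within $\epsilon$ of the spectral projector of $A$ for $[0,1/6]$ \cite[Thm.~31]{GSLW}.
\item[(c)] A state $\sum_k\sqrt{p_k}|k\>$ on $O(\log N)$ qubits has a fast preparation if sums of $p_k$ over intervals can be computed fast \cite{GR}.
\item[(d)] Elementary functions and $\log\Gamma$ can be evaluated in time polynomial in the input length and the number of bits of precision \cite{BZ}.
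\end{enumerate}
In (a) and (b), each call comes with a number of further gates linear in the number of work qubits. An error $\delta$ in the block changes the result of $q$ calls by $O(q\sqrt\delta)$ \cite[Lemma~22]{GSLW}. It therefore suffices to implement every block below to precision $\mathrm{poly}(\epsilon/N)$, and we describe the blocks with exact arithmetic.

\subsection{Fast extraction}

We locate the spin roughly on the sphere and rotate it to the north pole. We then amplify the component that arrives in a highest-weight state. Let $\Pi_{\rm top}=\sum_{j,\T}|j,j,\T\>\<j,j,\T|$.

\begin{lemma}
\label{lem:top}
A fast circuit with $O(\log N\log(1/\epsilon))$ controlled rotations has a block within $\epsilon$ of $\Pi_{\rm top}$.
\end{lemma}

\begin{proof}
Put $F_m(x)=\min\{1,x^2/(3m+3)\}$ for $m\ge0$, and $F_m=1$ for $m<0$. Copy $\hat J^z$ and then $\hat J^x$. Rotate a flag qubit so that its $|0\>$ amplitude is $F_m(x)$, and undo the two copies. The block is $A=\sum_mP_mF_m(\hat J^x)P_m$, where $P_m$ projects onto $\hat J^z=m$. It is diagonal in the Schur basis, with eigenvalues $\<j,m|F_m(\hat J^x)|j,m\>$.

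Let $u=(j-m)(j+m+1)$ and $v=(j+m)(j-m+1)$. The ladder relations give the following moments in the state $|j,m\>$:
\begin{align*}
\sigma^2&:=\<(\hat J^x)^2\>=\tfrac14(u+v)=\tfrac12\big(j(j+1)-m^2\big),\\
16\<(\hat J^x)^4\>&=(u+v)^2+u^2+v^2+(u-v)^2-2(u+v)\le3(u+v)^2 .
\end{align*}
Thus the fourth moment is at most $3\sigma^4$.

If $m=j$, then $\sigma^2=m/2$ and the eigenvalue is at most $1/6$. If $0\le m<j$, then $\sigma^2\ge m+1$. With $z=x^2/(3\sigma^2)$ we have $F_m(x)\ge\min\{1,z\}\ge z-z^2/4$, so the eigenvalue is at least $\frac13-\frac1{12}=\frac14$. If $m<0$, the eigenvalue is 1. Now apply (b).
\end{proof}

\begin{lemma}[Fast extraction]
\label{lem:fast}
A fast circuit with $O(\log^4(N/\epsilon))$ operations on the data implements
\begin{equation}
|j,m,\T\>|0\>\longmapsto|j,j,\T\>|2m\>
\label{eq:fast}
\end{equation}
to error $\epsilon$ in operator norm, on any data of fewer than $2N$ qubits.
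\end{lemma}

\begin{proof}
\emph{Coarse location.} Let $R=O(\log N)$ satisfy $4^R>2N$, and let $W$ be a positive integer to be chosen. A label is a triple $c=(\Delta,x,y)$ with $\Delta\in\{1,2,4,\dots,2^{R-1}\}$ and $x,y\in\Delta\mathbb Z$. Let $P^x_c$ project onto $x-W\Delta\le\hat J^x<x+W\Delta$, and define $P^y_c$ likewise. For fixed $\Delta$, each eigenvalue lies in exactly $2W$ windows. Hence
\begin{equation}
|\psi\>\longmapsto\frac1{2W\sqrt R}\sum_cP^y_cP^x_c|\psi\>\otimes|c\>
\label{eq:coarse}
\end{equation}
is an isometry. To implement it, prepare $\Delta$ in uniform superposition. Copy $\hat J^x$, prepare the uniform superposition of the $2W$ admissible values of $x$, and undo the copy. Then do the same for $y$.

Let $(\theta,\varphi)$ be the polar angles of the vector $(x,y,m)$, with undefined angles set to zero. Put
\[
U_{c,m}=e^{\mathrm im\varphi}e^{-\mathrm i\varphi\hat J^z}e^{-\mathrm i\theta\hat J^y}.
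\]

\emph{The labels that are kept.} For $j>0$, let $\Delta$ be the power of two with $\Delta^2\le2j<4\Delta^2$. For $j=0$, let $\Delta=1$. Put $\rho=\sqrt{j^2-m^2}$. For each $y\in\Delta\mathbb Z\cap[0,\rho]$, take the least $x\ge0$ in $\Delta\mathbb Z$ with $x^2+y^2\ge\rho^2$. These labels form a set $S_{j,m}$ with
\begin{equation}
|S_{j,m}|=\lfloor\rho/\Delta\rfloor+1,\qquad\rho\le\sqrt{x^2+y^2}\le\rho+\Delta .
\label{eq:ring}
\end{equation}
Given $j$ and $m$, the uniform superposition over $S_{j,m}$ has a fast preparation.

\emph{The circuit.}
\begin{enumerate}
\item Copy $\hat J^z$ into the output register, which then holds $2m$.
\item Apply \eqref{eq:coarse}.
\item Apply $U_{c,m}^\dagger$, using one controlled rotation per bit of each angle.
\item Apply the block $\Pi_{\rm top}$ of Lemma~\ref{lem:top}.
\item Copy $\hat J^z$, which now equals $j$. Invert the preparation of the superposition over $S_{j,m}$, and undo the copy.
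\end{enumerate}
Treat the label register as work space. The block then sends $|j,m,\T\>$ to $s_{j,m}|j,j,\T\>|2m\>$, where
\begin{equation}
s_{j,m}=\frac{1}{2W\sqrt{R\,|S_{j,m}|}}\sum_{c\in S_{j,m}}\<\phi_c|P^y_cP^x_c|j,m\>,\qquad|\phi_c\>=U_{c,m}|j,j\>.
\label{eq:s}
\end{equation}

\emph{Removing the projectors.} Let $j>0$. By \eqref{eq:ring}, the length of $(x,y,m)$ lies in $[j,j+\Delta]$. The mean spin of the coherent state $\phi_c$ is therefore within $\Delta$ of $(x,y,m)$. In this state each spin component is distributed as a sum of $2j$ independent variables with values $\pm\frac12$. By Hoeffding's inequality, each of the two windows is missed with probability at most $2e^{-(W-1)^2\Delta^2/j}\le2e^{-(W-1)^2/2}$. Hence
\begin{equation}
\|P^x_cP^y_c\phi_c-\phi_c\|\le3e^{-(W-1)^2/4}.
\label{eq:tail}
\end{equation}
For $j=0$ the left side vanishes.

\emph{The main term.} The phase in $U_{c,m}$ makes $\<\phi_c|j,m\>$ real and nonnegative. If $\rho=0$, there is one label and the overlap is 1. Otherwise put $w=j-m$, $p=\sin^2(\theta/2)$ and $p_0=w/(2j)=\sin^2(\theta_0/2)$, so that $\cos\theta_0=m/j$. With $\mathrm D$ the binary relative entropy,
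\[
\<\phi_c|j,m\>^2=\binom{2j}{w}p^w(1-p)^{2j-w}\ge\sqrt{\frac{2j}{8w(2j-w)}}\;e^{-2j\mathrm D(p_0\|p)}=\frac{\sqrt j}{2\rho}\,e^{-2j\mathrm D(p_0\|p)},
\]
by the standard lower bound on binomial coefficients \cite[Ch.~10, Lemma~7]{MS}.

Let the transverse radius grow from $\rho$ to $\sqrt{x^2+y^2}$ at fixed height $m$. The polar angle moves from $\theta_0$ to $\theta$ at rate at most $1/j$, and its sine does not decrease. So $|\cos\theta-\cos\theta_0|\le(\Delta/j)\sin\theta$, and
\[
2j\,\mathrm D(p_0\|p)\le2j\,\frac{(p-p_0)^2}{p(1-p)}\le\frac{2\Delta^2}j\le4 .
\]
Since $|S_{j,m}|\ge\rho/\sqrt{2j}$, in every case
\begin{equation}
|S_{j,m}|^{-1/2}\sum_{c\in S_{j,m}}\<\phi_c|j,m\>\ge2^{-3/4}e^{-2}>\tfrac1{13}.
\label{eq:main}
\end{equation}

\emph{Amplification.} We have $|S_{j,m}|\le N$. Choose $W=O(\sqrt{\log(N/\epsilon)})$ so that $\sqrt N$ times the bound \eqref{eq:tail} is at most $\epsilon/100$. Equations \eqref{eq:s}--\eqref{eq:main} give $|s_{j,m}|\ge1/(30W\sqrt R)$, and show that $s_{j,m}/|s_{j,m}|$ is within $\epsilon/2$ of 1. The output vectors in \eqref{eq:fast} are orthonormal, so the numbers $|s_{j,m}|$ are the singular values of the block. Tool (a) implements \eqref{eq:fast} with $O(\log^2(N/\epsilon))$ calls. Each call has $O(\log^2(N/\epsilon))$ operations on the data.
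\end{proof}

\subsection{Interpolation lemma}

Let $z_0<\dots<z_r$ be integers, with $r\ge1$. Put $\Omega_\lambda(z)=\prod_{k\equiv\lambda}(z-z_k)$ and $\Omega=\Omega_0\Omega_1$, where congruences are modulo 2. For a polynomial $f$, define
\begin{equation}
|\lambda;f\>=\sum_{k\equiv\lambda}\frac{f(z_k)}{\sqrt{|\Omega'(z_k)|}}\,|k\>.
\end{equation}
Corrupted codewords will take this form, with known points $z_k$ and unknown $f$. Define a matrix $X$ whose only nonzero entries are
\begin{equation}
X_{lk}=\sqrt{\frac{|\Omega'(z_k)|}{|\Omega'(z_l)|}}\;\frac{\Omega_\lambda(z_l)}{(z_l-z_k)\,\Omega_\lambda'(z_k)},\qquad k\equiv\lambda,\quad l\not\equiv\lambda .
\label{eq:X}
\end{equation}

\begin{lemma}[Interpolation lemma]
\label{lem:X}
We have $\|X\|=1$, and $X|\lambda;f\>=|1-\lambda;f\>$ whenever $2\deg f\le r-1$. Suppose also that the $z_k$ lie in $[-N,2N]$ and form $O(1)$ runs, whose steps may differ. Then one fast circuit implements $X$ on the span of all these vectors.
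\end{lemma}

\begin{proof}
\emph{Algebra.} Each parity class has more than $(r-1)/2$ points. So $X|\lambda;f\>=|1-\lambda;f\>$ is Lagrange's formula for $f(z_l)$ in terms of the values of $f$ on the other class.

Since $\deg(f\bar f)\le r-1$, we have $\sum_k|f(z_k)|^2/\Omega'(z_k)=0$. The signs of $\Omega'(z_k)$ alternate, so $|0;f\>$ and $|1;f\>$ have equal norm. The vectors $|1;f\>$ exhaust the odd subspace, on which $X$ is therefore an isometry. Moreover
\[
\frac{X_{lk}}{X_{kl}}=-\frac{|\Omega'(z_k)|\,\Omega'(z_l)}{|\Omega'(z_l)|\,\Omega'(z_k)}=1 .
\]
Thus $X$ is symmetric and $\|X\|=1$. Each nonzero $|\lambda;f\>$ is a right singular vector with singular value 1.

For $k\equiv\lambda$ put $\nu_k=|\Omega_{1-\lambda}(z_k)/\Omega_\lambda'(z_k)|$. Then \eqref{eq:X} reads
\begin{equation}
X_{lk}=\pm\frac{\sqrt{\nu_l\nu_k}}{z_l-z_k},
\label{eq:cauchy}
\end{equation}
where the sign is a function of $l$ times a function of $k$. Each parity class is a union of $O(1)$ arithmetic progressions. So $\log\nu_k$ is a combination of $O(1)$ logarithms and values of $\log\Gamma$, and the signs are found by counting. By (d), the entries of $X$ can be computed fast.

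\emph{The weights vary slowly.} Let $k$ and $k+2$ lie in a run of step $h$, both at least $2u$ places from each end, where $u\ge1$ is an integer. Consider the change in
\[
\log\nu_k=\sum_{l\ne k}(-1)^{l-k+1}\log|z_k-z_l|
\]
when $k$ is replaced by $k+2$. The points to the left of the run contribute an alternating sum of decreasing terms $\log(1+h/(z_k-z_l))$. Its modulus is at most $1/u$. The same bound holds for the points to the right. Inside the run, the term for $(k+2,l+2)$ cancels the term for $(k,l)$. Two terms of opposite sign remain at each end, and each such pair contributes at most $1/u$. Hence $|\log(\nu_{k+2}/\nu_k)|\le4/u$.

Cut each run at $1,2,4,\dots$ places from its two ends, and split each part by parity. This gives $O(\log N)$ pieces, on each of which $\nu$ varies by a bounded factor. Evaluating $\nu$ once per piece gives a function $\tilde\nu$, constant on pieces, with $\nu\le\tilde\nu\le C\nu$ for an absolute constant $C$. For a set $S$ of indices write $\nu(S)=\sum_{k\in S}\nu_k$, and likewise $\tilde\nu(S)$. If $S$ consists of the indices of one parity in an interval, then $\tilde\nu(S)$ can be computed fast. By (c), the state
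\[
|S\>=\sum_{k\in S}\sqrt{\tilde\nu_k/\tilde\nu(S)}\,|k\>
\]
has a fast preparation.

\emph{A circuit with block proportional to $X$.} For each integer $a$ with $1\le2^a\le3N$, divide the integers into cells of length $2^a$. An entry with $2^a\le|z_l-z_k|<2^{a+1}$ joins two cells whose positions differ by some $v\in\{\pm1,\pm2\}$. Let $X^{a,v}$ consist of these entries. Then $X=\sum_{a,v}X^{a,v}$, with $O(\log N)$ terms.

Fix $a$ and $v$. Let $S$ be the set of indices of one parity in some cell, and let $S'$ be the set of indices of the other parity in the cell displaced by $v$. On $S'\times S$ the difference $z_l-z_k$ has constant sign, and its modulus is below $3\cdot2^a$. Test $\|X\|=1$ on the unit vectors with entries $\pm\sqrt{\nu_k/\nu(S)}$ on $S$ and $\pm\sqrt{\nu_l/\nu(S')}$ on $S'$, with signs matched to \eqref{eq:cauchy}. This gives $\sqrt{\nu(S)\nu(S')}\le3\cdot2^a$. Consequently the numbers
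\[
\tau_{lk}=\frac{X^{a,v}_{lk}}{3C}\sqrt{\frac{\tilde\nu(S)\,\tilde\nu(S')}{\tilde\nu_k\,\tilde\nu_l}}
\]
satisfy $|\tau_{lk}|\le1$.

Given $|k\>$, prepare $|S'\>$ in a second register, whose content we call $l$. Rotate a flag so that its $|0\>$ amplitude is $\tau_{lk}$, or zero if $S'$ is empty. The index $l$ determines $S$, so we can invert the preparation of $|S\>$ on the first register. Finally swap the two registers. The block is $X^{a,v}/(3C)$. Preparing and then unpreparing a uniform superposition over $(a,v)$ gives a fast circuit with block $X/\Lambda$, where $\Lambda=O(\log N)$. Tool (a) with $\eta=1/\Lambda$ completes the proof.
\end{proof}

\subsection{State preparation}

\begin{lemma}
\label{lem:enc}
For a regular alternating code, a fast circuit encodes an ancilla qubit into data that start in $|0\>^{\otimes N}$.
\end{lemma}

\begin{proof}
The weights form at most four arithmetic progressions with a common step $h$, each within one parity class. Along any of them, $\omega'(w+h)/\omega'(w)$ telescopes to a rational function of $w$ of degree at most four, with integer coefficients of $O(\log N)$ bits. The amplitudes in \eqref{eq:alt} are therefore monotone on $O(1)$ pieces. These pieces are found by locating the roots of a polynomial of bounded degree.

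For each $\lambda$, drop the amplitudes below $\epsilon/\sqrt{N+1}$ times the largest one. This changes the codeword by $O(\epsilon)$. Binary search divides the rest into $O(\log(N/\epsilon))$ pieces, on each of which the amplitude varies by at most a factor of two. Controlled on $\lambda$, use (c) to prepare a register $|k\>$ whose amplitude on each piece is proportional to the maximum there. Rotate a flag by the ratio of the true amplitude to that maximum. The block has singular values at least $1/2$, so (a) prepares the required superposition.

Erase $\lambda$ using the parity of $k$, and replace $k$ by $2m=N-2w_k$. Since $|0\>^{\otimes N}=|N/2,N/2,\T_0\>$, the inverse of \eqref{eq:fast} now writes the codeword into the data.
\end{proof}

\subsection{Syndrome extraction and recovery}

\begin{theorem}
\label{thm:fast}
Every regular alternating code of length $N$ and designed distance $d$ has a decoder with the following properties. For every channel of size at most $d-1$, the channel followed by the decoder is within $\epsilon$ of the identity on the code, in diamond norm. The decoder uses $\plog(N/\epsilon)$ elementary operations and classical steps in total, including the construction of its circuit from the code parameters. Of these operations, $O(\log^4(N/\epsilon))$ act on the data.
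\end{theorem}

\noindent{\bf Decoding algorithm}
\begin{enumerate}
\item Apply \eqref{eq:fast}. Copy $\hat J^z$ and measure the copy to obtain $j$.
\item In the output register, write $j-m=w_k+\alpha$ with $|2\alpha-(2j-N)|\le d-1$. Replace $m$ by $(k,\alpha)$ and measure $\alpha$.
\item Copy $k\bmod2$ to a fresh qubit. Controlled on that qubit, apply the circuit of Lemma~\ref{lem:X} for the points defined in the proof below.
\item Reset the data, and encode the fresh qubit by Lemma~\ref{lem:enc}.
\end{enumerate}

\begin{proof}
Let the encoded state be $\sum_\lambda\psi_\lambda|\lambda_L\>$, and fix a Kraus operator $E$. After step 1, the component with tableau $\T$ has $E_{j,\T}\sum_\lambda\psi_\lambda|\lambda_L\>$ in the output register. By Lemma~\ref{lem:ladder}, $E_{j,\T}$ is a sum of ladder monomials of degree at most $d-1$.

\emph{The syndrome.} Suppose that a monomial adds $\alpha$ quanta to mode 1 and $\beta$ quanta to mode 0. Then $\alpha+\beta=2j-N$ and $|\alpha|+|\beta|\le d-1$. So $\alpha$ lies in the interval of length $d-1$ named in step 2. The weights are at least $d$ apart, so the decomposition in step 2 is unique. The measurement thus selects the monomials with one pair $(\alpha,\beta)$.

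Define $G_\alpha(w)=(w+1)\cdots(w+\alpha)$ for $\alpha\ge0$, and $G_\alpha(w)=w(w-1)\cdots(w+\alpha+1)$ for $\alpha<0$. Put $Q(w)=G_\alpha(w)G_\beta(N-w)$, which has degree $|\alpha|+|\beta|$. In a normally ordered monomial, each matched creation--annihilation pair contributes a factor linear in $w$. The unmatched operators contribute $\sqrt{Q(w)}$. The register therefore holds
\begin{equation}
\sum_\lambda\psi_\lambda\sum_{k\equiv\lambda}\sqrt{\frac{Q(w_k)}{|\omega'(w_k)|}}\;p(w_k)\,|k\>,\qquad2\deg p+\deg Q\le d-1\le n-1 .
\label{eq:corrupt}
\end{equation}
The polynomial $p$ depends on $E$ and $\T$. The polynomial $Q$ is known from the syndrome $(j,\alpha)$.

\emph{The interpolation points.} The roots of $Q$ form two disjoint strings of consecutive integers. The string from $G_\alpha$ lies below $w_1$, because $w_1\ge d>|\alpha|$. It either contains $w_0$ or lies below $w_0$. Likewise the other string lies above $w_{n-1}$, and either contains $w_n$ or lies above it.

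Let $c\le2$ be the number of common roots of $Q$ and $\omega$. Cancel them to obtain $\tilde Q$ and $\tilde\omega$, and let $z_0<\dots<z_r$ be the roots of $\tilde Q\tilde\omega$. Then
\[
r=n+\deg Q-2c .
\]
These points lie in $[-N,2N]$ and form at most six runs. The surviving weights are consecutive in this list, so their old and new indices differ by a known constant. We add this constant to the register before applying $X$. Also, $\tilde Q$ has one sign on the surviving weights.

The amplitude in \eqref{eq:corrupt} vanishes at a cancelled weight. At a surviving weight,
\[
\sqrt{\frac{Q(w_k)}{|\omega'(w_k)|}}=\sqrt{\frac{|\tilde Q(w_k)|}{|\tilde\omega'(w_k)|}}=\frac{|\tilde Q(w_k)|}{\sqrt{|\Omega'(w_k)|}} .
\]
Put $f=\pm\tilde Qp$, with the sign that $\tilde Q$ has on these weights. This polynomial vanishes at all the added points, and
\[
2\deg f=2\deg p+2\deg Q-2c\le r-1 .
\]
Hence \eqref{eq:corrupt} equals $\sum_\lambda\psi_\lambda|\lambda\oplus\lambda_0;f\>$, where $\lambda_0$ is the parity of the index shift.

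\emph{Recovery.} By Lemma~\ref{lem:X}, step 3 turns this vector into
\[
|\lambda_0;f\>\otimes\big(\psi_0|0\>+\psi_1|1\>\big).
\]
The first factor does not depend on $\psi$, and the second does not depend on $E$, $\T$ or the syndrome. By linearity the logical qubit is recovered, together with any entanglement with a reference system. Step 4 returns it to the code. There are $O(1)$ approximate subroutines, and running each to error $O(\epsilon)$ gives the stated accuracy. Only the two uses of Lemma~\ref{lem:fast}, one copy and one reset act on the data.
\end{proof}

\section{Bosonic mode assisted implementation}
\label{sec:gpg}

Couple the data and one ancilla qubit, with Pauli operators $X_A$ and $Z_A$, uniformly to a bosonic mode. This gives the linear GPG $\mathsf G(\phi)=\exp[\mathrm i\phi(\hat J^z+Z_A/2)^2]$ used in Ref.~\cite{OB}. Since $\mathsf G(\phi)X_A\mathsf G(-\phi)X_A=e^{2\mathrm i\phi Z_A\hat J^z}$, we have
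\begin{equation}
\exp\big(-\mathrm i\theta\,|1\>\<1|\otimes\hat J^z\big)=e^{-\mathrm i\theta\hat J^z/2}\;\mathsf G(\theta/4)\,X_A\,\mathsf G(-\theta/4)\,X_A .
\end{equation}
A controlled rotation therefore costs two linear GPGs, two ancilla flips and one global rotation. The angle can be reduced modulo $4\pi$, so the counts above hide no large pulse areas. No coupling to $\hat J^2$ is required. The reset can be done by optical pumping or, if the number of qubits has changed, by supplying a fresh register.

\section{Complexity}

Table~\ref{tab} compares the costs. For gnu codes the total falls from linear to polylogarithmic in $N$. The restrictions of the teleportation scheme of Ref.~\cite{OB}, to odd $g$ and to codes with a transversal logical $X$, are also removed.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lllll}
Scheme & Codes & Operations on data & All operations & Subsets addressed\\
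\hline
Ref.~\cite{OB} & any PI code & at least $N-1$ & at least $N-1$ & yes\\
Ref.~\cite{COMB} & any PI code & $O(\kappa N^2)$ & $O(\kappa N^2)$ & no\\
Theorem~\ref{thm:exact} & any PI code & $O(\log N)$ & $\mathrm{poly}(N)$ & no\\
Theorem~\ref{thm:fast} & regular alternating & $O(\log^4(N/\epsilon))$ & $\plog(N/\epsilon)$ & no
\end{tabular}
\end{ruledtabular}
\caption{{\bf Cost of recovery.} The second row refers to a recovery map of Kraus rank $\kappa$ on the symmetric subspace.}
\label{tab}
\end{table}

For a code with no special structure, Lemma~\ref{lem:fast} can replace Lemma~\ref{lem:exact}. Suppose that the corrupted codewords span $k$ dimensions of the measured spin sector. Decoding the binary register and encoding it again then take $O(kN)$ ancilla gates, by isometry synthesis \cite{Iten}. The Knill--Laflamme unitary $W_\T$ of Ref.~\cite{OB} is a map of this same dimension, and comes on top of the linear count given there. For such codes our gain is in the operations on the data. We do not claim a sublinear total.

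In the ordinary circuit model, a controlled rotation takes $O(N)$ gates in depth $O(\log N)$, by fanning out its control. Theorem~\ref{thm:fast} then gives a complete decoder of size $N\plog(N/\epsilon)$ and depth $\plog(N/\epsilon)$.

\section{Discussion}

A PI code can be corrected without measuring the Young tableau. Logarithmically many controlled rotations separate the logical information from the tableau exactly, and for codes of distance $N^{\Omega(1)}$ this many are necessary. For regular alternating codes the two numbers $(j,\alpha)$ are a sufficient syndrome, and a single interpolation map deals with the rest of the error.

As in Ref.~\cite{OB}, the recovery operations are assumed to be ideal. The logical state passes through the ancillas, which would need their own protection in a fault-tolerant design. Our bounds are asymptotic, and we make no claim of an advantage for the smallest codes. Theorem~\ref{thm:lower} concerns exact recovery with the operations of Sec.~\ref{sec:model}, and does not cover arbitrary nonlinear collective gates. It remains open whether polylogarithmic total cost extends to other explicit families at their full distance. Natural cases are the shortest codes of Ref.~\cite{AAB}, whose weights are only $d-1$ apart, and PI codes on qudits.

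\end{document}
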